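\documentclass[twoside,a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}

\newtheorem{theorem}{Theorem}
\newtheorem{con}[theorem]{Conjecture}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of the finiteness theorem\\ for simple images of triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Let $G$ be a simple algebraic group in characteristic $p>0$ whose varieties of elements of order dividing $a$, $b$ and $c$ have dimensions adding up to $2\dim G$. Jambor, Litterick and Marion proved that only finitely many simple groups $G(p^r)$ are quotients of the triangle group $T_{a,b,c}$, and Litterick and Martin extended this to quasisimple groups. We give a short proof of both results from the textbook structure theory of algebraic groups, with no division into cases. It keeps the tangent space computation of Litterick and Martin, and replaces the modular representation theory and cohomology in their argument by a calculation in a Borel subgroup.

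\section{Introduction}\label{s:intro}

Two elements suffice to generate any finite simple group \cite{AB}, and one would like to know which orders such a pair and its product can have. Given positive integers $a,b,c$, the finite quotients of the triangle group
$$T_{a,b,c}=\langle x,y,z: x^a=y^b=z^c=xyz=1\rangle$$
are called $(a,b,c)$-groups. The best studied are the $(2,3,7)$-groups, or Hurwitz groups, which are surveyed in \cite{Conder}. For instance, Macbeath \cite{Macbeath} found that for each prime $p$ exactly one of the groups ${\rm PSL}_2(p^r)$ is Hurwitz. Marion \cite{Marion} proposed that finiteness of this kind is explained by a dimension count.

Throughout, $K$ is an algebraically closed field of characteristic $p>0$. Let $G$ be a simple algebraic group over $K$. Put $G_{[n]}=\{g\in G: g^n=1\}$ and $j_n(G)=\dim G_{[n]}$, and call $(a,b,c)$ \emph{rigid} for $G$ when
$$j_a(G)+j_b(G)+j_c(G)=2\dim G.$$
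An endomorphism $F$ of $G$ is a Steinberg endomorphism if some power $F^m$ is the Frobenius morphism for a rational structure over a finite field. We write the order of that field as $q^m$; this defines a real number $q=q_F>1$. The groups $G(p^r)$ are the derived subgroups $(G^F)'$ of the fixed point groups, twisted or not. Here $p^r=q$, except that $p^r=q^2$ for the Suzuki and Ree groups. The conjecture below was made in \cite{Marion} for triples of primes, and is stated in this form in \cite{JLM}.

\begin{con}[Marion]\label{c:marion}
If $(a,b,c)$ is rigid for the simple algebraic group $G$, then only finitely many of the quasisimple groups $G(p^r)$ are $(a,b,c)$-groups.
\end{con}

Larsen, Lubotzky and Marion \cite[Theorem 1.7]{LLM} proved this when $p$ divides neither $abc$ nor the determinant of the Cartan matrix of $G$. They used Weil's deformation theory \cite{Weil} to show that the relevant homomorphisms $T_{a,b,c}\to G$ have open orbits under conjugation. The main theorem of Jambor, Litterick and Marion removes the condition on $p$ for the finite simple groups.

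\begin{theorem}[{\cite[Theorem 2]{JLM}}]\label{t:simple}
Suppose that $G$ is a simple algebraic group of adjoint type over $K$ and that $(a,b,c)$ is rigid for $G$. Then only finitely many simple groups $G(p^r)$ are quotients of $T_{a,b,c}$.
\end{theorem}

Their proof runs through the classification of rigid triples. It combines \cite{LLM} with linear rigidity and, for ${\rm PSp}_4$, with trace identities and machine computation of Gr\"obner bases.

Litterick and Martin \cite{LM} later proved the whole conjecture, together with a version for reductive groups, and theirs is the work closest to ours. They pass to the simply connected cover and differentiate the multiplication map on a product of conjugacy classes. This shows that a generating triple has an open orbit, provided that the group it generates has finite centralizer and no nonzero coinvariants on $\Lie(G)$. We follow them in these steps. The deep results in their proof are used to verify the two conditions. They obtain the vanishing of the coinvariants of $G$ from Hogeweij's tables \cite{Hogeweij}, and transfer it to all but finitely many $G^F$ by means of Steinberg's restriction theorem, the comparison of rational and finite group cohomology in \cite{CPSK}, and a criterion of Liebeck and Seitz \cite{LS}. For the centralizer they use the theory of $G$-irreducible subgroups. Finally, as their count is made for one tuple of classes at a time, one must know that only finitely many classes occur. When $p\mid abc$ this is usually deduced from the finiteness of the number of unipotent classes.

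The proof given here needs none of these results. We check both conditions directly, and for a Borel subgroup of $G^F$, using its torus and one unipotent element for each simple root. The finiteness of the set of relevant classes comes out of the dimension count itself. We obtain the following statement, in which the isogeny type is arbitrary and the excluded fields are explicit.

\begin{theorem}\label{t:main}
Let $G$ be a simple algebraic group over $K$ with $j_a(G)+j_b(G)+j_c(G)\leq 2\dim G$. Up to conjugation in $G$, there are only finitely many homomorphisms $T_{a,b,c}\to G$ whose image contains $(G^F)'$ for some Steinberg endomorphism $F$ with $q_F>3$.
\end{theorem}

Since only finitely many groups have $q_F\leq 3$, this implies Conjecture \ref{c:marion}, and with it Theorem \ref{t:simple}.

The paper is arranged in three steps. The dimension count is carried out in \S\ref{s:rigid}, the two conditions are verified in \S\ref{s:borel}, and the theorems are deduced in \S\ref{s:gen}. The standard facts on Steinberg endomorphisms that we use are stated where they are needed. They go back to \cite[\S\S9--12]{Steinberg}, and we give references to the textbook \cite{MT}.

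\section{Rigid triples}\label{s:rigid}

In this section $G$ may be any connected linear algebraic group over $K$. It acts on $\mathfrak g=\Lie(G)$ by the adjoint representation, and on $G^3$ by simultaneous conjugation. All varieties, centralizers included, are taken to be reduced.

\begin{defn}
A subgroup $H$ of $G$ is \emph{ample} if $C_G(H)$ is finite and $H$ fixes no nonzero linear form on $\mathfrak g$.
\end{defn}

Clearly a subgroup containing an ample subgroup is ample. The tangent space computation in the next proof is that of \cite[Theorem 2.1]{LM}, written without cocycles.

\begin{prop}\label{p:count}
Let $Y_1,Y_2,Y_3$ be closed subvarieties of $G$, stable under conjugation, with $\sum\dim Y_i\leq 2\dim G$. Then $G$ has finitely many orbits on
$$\mathcal T=\{(x,y,z)\in Y_1\times Y_2\times Y_3:\ xyz=1 \text{ and } \langle x,y,z\rangle \text{ is ample}\}.$$
\end{prop}

\begin{proof}
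Let $\tau=(x,y,z)\in\mathcal T$, let $C_1,C_2,C_3$ be the conjugacy classes of $x,y,z$, and let $\mu:C_1\times C_2\times C_3\to G$ be multiplication. The maps
$$g\mapsto\mu(gxg^{-1},y,z)=gxg^{-1}x^{-1}\qquad\text{and}\qquad g\mapsto\mu(x,y,gzg^{-1})=z^{-1}gzg^{-1}$$
have differentials $1-\Ad x$ and $\Ad z^{-1}-1$ at $g=1$. So a linear form on $\mathfrak g$ that vanishes on the image of $d\mu_\tau$ is fixed by $\langle x,z\rangle=\langle x,y,z\rangle$, and is therefore zero. Thus $d\mu_\tau$ is surjective. Conjugacy classes are smooth, so $\ker d\mu_\tau$ has dimension $\sum\dim C_i-\dim G$.

The orbit $\mathcal O$ of $\tau$ is irreducible, and has dimension $\dim G$ because the stabilizer of $\tau$ is finite. Let $D$ be an irreducible component of $\mu^{-1}(1)$ containing $\mathcal O$. The tangent space of $D$ at $\tau$ lies in $\ker d\mu_\tau$, whence
$$\dim G=\dim\mathcal O\leq\dim D\leq\sum\dim C_i-\dim G\leq\sum\dim Y_i-\dim G\leq\dim G.$$
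Equality holds throughout. Hence each $C_i$ is dense in an irreducible component of $Y_i$, and $\mathcal O$ is dense in $D$.

An orbit is open in its closure, so two distinct orbits cannot be dense in the same component. This leaves finitely many possibilities for $(C_1,C_2,C_3)$ and, for each of them, finitely many for $\mathcal O$.
\end{proof}

\section{Centralizers and invariant linear forms}\label{s:borel}

In this section $G$ is simple and simply connected, $F$ is a Steinberg endomorphism of $G$, and $q=q_F$. Choose an $F$-stable Borel subgroup $B$ containing an $F$-stable maximal torus $S$; such a pair exists by \cite[Corollary 21.12]{MT}. Our goal is the following.

\begin{prop}\label{p:ample}
If $q>3$ then $B^F$ is an ample subgroup of $G$.
\end{prop}

Let $X$ be the character group of $S$, let $W$ be the Weyl group, and let $U$ be the unipotent radical of $B$. Write $U_\alpha=\{x_\alpha(t):t\in K\}$ for the root subgroup of a root $\alpha$. For a simple root $\alpha$, let $Q_\alpha$ be the unipotent radical of the parabolic subgroup $P_\alpha=\langle B,U_{-\alpha}\rangle$. It is the product of the $U_\beta$ over the positive roots $\beta\neq\alpha$, and $U=Q_\alpha\rtimes U_\alpha$. We use two facts about $F$.

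\begin{enumerate}[(a)]
\item (Lang--Steinberg, \cite[Theorem 21.7]{MT}.) If $M$ is a closed connected $F$-stable subgroup of $G$, then $g\mapsto gF(g)^{-1}$ maps $M$ onto $M$.
\item (\cite[Proposition 22.2]{MT}.) The map $\chi\mapsto\chi\circ F$ acts on $X\otimes\mathbb R$ as $q\phi$, where $\phi$ has finite order. Also $F$ permutes the simple root subgroups, and if $F^d$ stabilizes $U_\alpha$ then $F^d(x_\alpha(t))=x_\alpha(\gamma t^{q^d})$ for a constant $\gamma\in K^*$.
\end{enumerate}

Since $F$ stabilizes $N_G(S)$, the map $\phi$ normalizes $W$. We give $X\otimes\mathbb R$ an inner product invariant under the finite group $W\langle\phi\rangle$.

The next two lemmas are versions of familiar facts on nondegenerate tori and regular unipotent elements (compare \cite[\S\S3.6, 5.1]{Carter}); we prove them in full. The idea of studying a module for $G^F$ through $B^F$ and the weights of $S^F$ is also classical, see for example \cite{CPS}.

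\begin{lem}\label{l:torus}
If $q>3$ then no root is trivial on $S^F$.
\end{lem}

\begin{proof}
By (a), $s\mapsto sF(s)^{-1}$ is a surjective endomorphism of $S$ with kernel $S^F$. It is separable, as $dF$ is nilpotent, so it identifies $S/S^F$ with $S$. A root $\alpha$ that is trivial on $S^F$ therefore has the form $\alpha=\chi-q\phi(\chi)$ with $0\neq\chi\in X$, and so
$$\|\alpha\|\geq(q-1)\|\chi\|.$$
The root system is irreducible, so the $W$-conjugates of $\alpha$ span $X\otimes\mathbb R$. One of them, say $\beta$, is not orthogonal to $\chi$. Then $2(\chi,\beta)/(\beta,\beta)$ is a nonzero integer, and the Cauchy--Schwarz inequality gives $\|\alpha\|=\|\beta\|\leq2\|\chi\|$. Hence $q\leq 3$.
\end{proof}

\begin{lem}\label{l:unip}
For every simple root $\alpha$, the group $U^F$ contains an element $u_\alpha=v\,x_\alpha(t)$ with $v\in Q_\alpha$ and $t\neq0$.
\end{lem}

\begin{proof}
Let $d$ be the length of the $F$-orbit of $U_\alpha$. The equation $\gamma t^{q^d}=t$ has a nonzero solution, so by (b) the map $F^d$ fixes some $g=x_\alpha(t)$ with $t\neq0$. Put $w=gF(g)\cdots F^{d-1}(g)$, an element of $gQ_\alpha$. Then $F(w)=g^{-1}wg$, so $w^{-1}F(w)$ lies in the derived group $U'$. This group is closed, connected, $F$-stable and contained in $Q_\alpha$. By (a) we have $w^{-1}F(w)=nF(n)^{-1}$ for some $n\in U'$. Now $wn$ is fixed by $F$ and lies in $gQ_\alpha=Q_\alpha g$.
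\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ample}]
Recall that $\mathfrak g$ is the direct sum of $\mathfrak s=\Lie(S)$ and the root spaces. By Lemma \ref{l:torus}, $S^F$ acts on each root space by a nontrivial character.

We begin with the centralizer. The Lie algebra of $C_G(S^F)$ is fixed pointwise by $S^F$, so it lies in $\mathfrak s$. As $S\leq C_G(S^F)$, we get $C_G(S^F)^\circ=S$, and hence $C_G(B^F)^\circ\leq S$. If $s\in S$ commutes with the element $u_\alpha$ of Lemma \ref{l:unip}, then working modulo $Q_\alpha$ we find $\alpha(s)t=t$, that is, $\alpha(s)=1$. The kernels of the simple roots have finite intersection, so $C_G(B^F)$ is finite.

Now let $\lambda$ be a linear form on $\mathfrak g$ fixed by $B^F$. Being fixed by $S^F$, it vanishes on every root space. Let $\alpha$ be a simple root, and let $e_\alpha,h_\alpha,e_{-\alpha}\in\mathfrak g$ be the images of the standard basis of $\mathfrak{sl}_2$ under the differential of the root homomorphism ${\rm SL}_2(K)\to G$. Multiplying $2\times2$ matrices gives
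$$\Ad(x_\alpha(t))\,e_{-\alpha}=e_{-\alpha}+th_\alpha-t^2e_\alpha .$$
The normal subgroup $Q_\alpha$ of $P_\alpha$ acts trivially on $\Lie(P_\alpha)/\Lie(Q_\alpha)$, and $\Lie(Q_\alpha)$ is a sum of root spaces. So $\Ad(u_\alpha)e_{-\alpha}$ is congruent to $th_\alpha$ modulo the sum of the root spaces, and
$$0=\lambda(e_{-\alpha})=\lambda(\Ad(u_\alpha)e_{-\alpha})=t\lambda(h_\alpha).$$
Thus $\lambda(h_\alpha)=0$. Because $G$ is simply connected, the simple coroots form a basis of the cocharacter group of $S$, and so their differentials $h_\alpha$ form a basis of $\mathfrak s$. Therefore $\lambda=0$.
\end{proof}

Simple connectedness was used only in the last step, but it cannot be dropped: when $p\mid n$, the trace is a nonzero invariant linear form on the Lie algebra of ${\rm PGL}_n(K)$.

\section{$(a,b,c)$-generation for $G(p^r)$}\label{s:gen}

In this section we prove Theorems \ref{t:simple} and \ref{t:main}. Let $G$ be any simple algebraic group over $K$, and let $\pi:\widetilde G\to G$ be its simply connected cover. The kernel $Z$ of $\pi$ is finite and central. We need three more standard facts about a Steinberg endomorphism $F$ of $G$.

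\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item (\cite[Proposition 22.7]{MT}.) $F$ lifts to a Steinberg endomorphism of $\widetilde G$, again denoted by $F$. The value of $q_F$ is unchanged, as one sees from (b).
\item (\cite[Theorem 24.17]{MT}.) If $q_F>3$ then $\widetilde G^F$ is perfect.
\item (A consequence of the order formula, \cite[\S24.1]{MT}.) We have $|G^F|\leq(q_F+1)^{\dim G}$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $Y_1,Y_2,Y_3$ be the preimages of $G_{[a]},G_{[b]},G_{[c]}$ in $\widetilde G$. They are closed and stable under conjugation, and $\sum\dim Y_i\leq2\dim\widetilde G$ since $\pi$ is finite. Let $\mathcal T\subseteq Y_1\times Y_2\times Y_3$ be the set of Proposition \ref{p:count}, on which $\widetilde G$ has finitely many orbits. This set does not depend on $F$.

A homomorphism as in the statement is given by a triple $(x,y,z)\in G_{[a]}\times G_{[b]}\times G_{[c]}$ with $xyz=1$ and $(G^F)'\leq\langle x,y\rangle$, where $q_F>3$. It suffices to show that this triple is the image of a member of $\mathcal T$. Choose preimages $\tilde x,\tilde y$ of $x,y$, and put $\tilde z=(\tilde x\tilde y)^{-1}$, so that $(\tilde x,\tilde y,\tilde z)\in Y_1\times Y_2\times Y_3$. Let $H=\langle\tilde x,\tilde y\rangle$ and $L=\widetilde G^F$. By (d),
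$$\pi(L)=\pi(L)'\leq(G^F)'\leq\pi(H).$$
Hence $L\leq HZ$, and so $L=L'\leq(HZ)'\leq H$. By Proposition \ref{p:ample}, $L$ contains an ample subgroup of $\widetilde G$. Therefore $H$ is ample and $(\tilde x,\tilde y,\tilde z)\in\mathcal T$.
\end{proof}

\begin{proof}[Proof of Conjecture \ref{c:marion} and Theorem \ref{t:simple}]
Let $(a,b,c)$ be rigid for $G$, and suppose that $G(p^r)=(G^F)'$ is an $(a,b,c)$-group. If $q_F\leq3$, its order is at most $4^{\dim G}$ by (e). If $q_F>3$, it belongs to one of finitely many conjugacy classes of finite subgroups of $G$, by Theorem \ref{t:main}. So $|G(p^r)|$ is bounded independently of $F$, and only finitely many groups, and finitely many values of $r$, occur. This proves the conjecture, and Theorem \ref{t:simple} is the case where $G$ is adjoint.
\end{proof}

\end{document}
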